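\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,booktabs}
\nolinenumbers
\hideLIPIcs

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\HQ}{\textup{H10}(\Q)}
\newcommand{\myparagraph}[1]{\vskip 0.1cm \noindent\textbf{#1.}}

\title{Minimising Ambiguity of Boundedly-Ambiguous Vector Addition Systems with States Is Undecidable}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Minimising Ambiguity of Boundedly-Ambiguous VASSs Is Undecidable}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Formal languages and automata theory}
\keywords{vector addition systems, ambiguity, convex covers, Hilbert's tenth problem}

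\begin{document}
\maketitle

\begin{abstract}
A Vector Addition System with States (VASS) is $k$-ambiguous if no word has more than $k$ accepting runs. With acceptance by states, language equivalence and regularity are decidable for such systems. Czerwi\'nski and Orlikowski asked whether one can also decide if the ambiguity can be lowered by one. We show that, for every $k\geq 4$, Hilbert's tenth problem over the rationals reduces to the question whether a given $(k+1)$-ambiguous VASS is equivalent to a $k$-ambiguous one. By the recent negative solution of that problem, the question is undecidable, and the least ambiguity of a boundedly-ambiguous VASS language is not computable. The proof uses a class of languages whose least ambiguity is exactly the least number of rational convex polytopes with a prescribed union. For this class the constant four is optimal, as the question is decidable for $k\leq 3$. We also confirm the conjecture that intersection can multiply ambiguities.
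\end{abstract}

\section{Introduction}
The number of accepting runs over a word is a natural measure of nondeterminism. Systems in which this number is bounded often keep the good algorithmic properties of deterministic ones while recognising more languages~\cite{Col15}. Once such a measure is fixed, one would like to minimise it, that is, to find an equivalent system which is as little ambiguous as possible. Whether this can be done depends on the model. The existence of an equivalent unambiguous system is undecidable for context-free grammars~\cite{GU66}, but decidable for weighted automata over the rationals~\cite{BS23}.

We study this problem for Vector Addition Systems with States (VASSs) accepting by states. Here a bound on the ambiguity helps a lot. Language equivalence is undecidable already for $1$-dimensional VASSs~\cite{HMT13}, but Czerwi\'nski and Hofman~\cite{CH25} proved it decidable for boundedly-ambiguous VASSs, namely those which are $k$-ambiguous for some $k$. Universality becomes much easier for unambiguous VASSs~\cite{CFH20}.

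Czerwi\'nski and Orlikowski~\cite{CO25} showed that regularity is decidable for boundedly-ambiguous VASSs too, and that the classes of $k$-ambiguous VASS languages form a strict hierarchy. Extending a result on determinisation~\cite{AY22}, they also proved that membership in any level of this hierarchy is undecidable for \emph{arbitrary} VASSs. Their VASS guesses the position of an error in a computation, so its ambiguity is unbounded. They asked what happens when the input is boundedly ambiguous, and in particular whether one can decide if a $k$-ambiguous VASS has an equivalent $(k-1)$-ambiguous one~\cite[Section~7]{CO25}. By~\cite{CH25} every candidate can be verified, so all that is missing is a bound on its size.

\myparagraph{Our contribution}
We show that a less ambiguous VASS may have to store a solution of a Diophantine equation in the effects of its transitions. Our main result is the following.

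\begin{theorem}\label{thm:main}
Given $k\geq 4$ and a polynomial $\Phi\in\Z[x_1,\ldots,x_n]$, one can compute $k+1$ deterministic VASSs over $\{a,b\}$ such that the union $L$ of their languages has the following properties.
\begin{itemize}
\item If $\Phi$ has a rational zero, then $L$ is a union of $k$ deterministic VASS languages.
\item If $\Phi$ has no rational zero, then $L$ is not recognised by any $k$-ambiguous VASS.
\end{itemize}
Moreover, $L$ is effectively a finite union of languages of deterministic VASSs of dimension $2k+1$.
\end{theorem}

Deciding whether a polynomial has a rational zero is Hilbert's tenth problem over the rationals, in short $\HQ$. It was proved undecidable in a recent preprint by OpenAI~\cite{OAI26}. Together with Theorem~\ref{thm:main} this answers the question from~\cite{CO25} negatively.

\begin{corollary}\label{cor:main}
Let $k\geq4$.
\begin{enumerate}
\item It is undecidable whether a given $(k+1)$-ambiguous VASS is equivalent to a $k$-ambiguous VASS. More generally, membership is undecidable for every class of $k$-ambiguous VASS languages that contains all unions of $k$ deterministic VASS languages.
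\item It is undecidable whether a given boundedly-ambiguous VASS of dimension $9$ is equivalent to a $4$-ambiguous VASS. In particular, the least ambiguity is not computable.
\item No computable function of the size of a $(k+1)$-ambiguous VASS bounds the size of the smallest equivalent $k$-ambiguous VASS, when there is one.
\end{enumerate}
\end{corollary}

Corollary~\ref{cor:main} is our only result which depends on~\cite{OAI26}.

Our starting point is an exact formula for ambiguity. We assign a language $L(X)$ to every \emph{packing set} $X$, which is a finite union of downward-closed polytopes (see Section~\ref{sec:prelim}). Let $\amb(L)$ be the least $k$ such that $L$ is recognised by a $k$-ambiguous VASS. Let $\cov(X)$ be the least number of rational convex polytopes whose union is $X$.

\begin{theorem}\label{thm:cover}
For every packing set $X$ we have $\amb(L(X))=\cov(X)$.
\end{theorem}

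The proof develops the dominating block technique of~\cite{CO25}. As a quick application we confirm the conjecture from~\cite[Section~4.1]{CO25} that the intersection of a $k_1$-ambiguous and a $k_2$-ambiguous language may need ambiguity $k_1k_2$.

Our last result shows that, for these languages, one can neither lower the constant $4$ in Corollary~\ref{cor:main} nor avoid the use of $\HQ$.

\begin{theorem}\label{thm:three}
Consider the problem whether $\amb(L(X))\leq k$ for a given packing set $X$. It is decidable for $k\leq 3$. For every $k\geq4$ it is many-one equivalent to $\HQ$.
\end{theorem}

The closest geometric result is due to Abrahamsen~\cite{Abr21}. He proved that covering a polygon with a given number of convex pieces is complete for the existential theory of the reals, and that irrational vertices may be needed. The idea that the pieces of a cover can encode polynomial equations comes from that line of work. There the dimension is two and the number of pieces grows. We need a fixed number of pieces, and we give a different construction in which the dimension grows. In verification, $\HQ$ appeared earlier in Velner's work on finite-memory strategies for mean-payoff objectives~\cite{Vel14}.

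\myparagraph{Organisation of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:tools} provides two tools: Theorem~\ref{thm:cover}, and a way of building packing sets from local tests. The conjecture on intersection is proved in Section~\ref{sec:properties}, Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:three} in Section~\ref{sec:three}. Section~\ref{sec:future} lists further questions.

\section{Preliminaries}\label{sec:prelim}
\myparagraph{Basic notions}
We write $\N_+$ for the positive integers and $\mathbf 1$ for the all-ones vector. Vectors are compared coordinatewise. A \emph{form} is an affine function $\R^D\to\R$. A \emph{polyhedron} is a set defined by finitely many inequalities $f\leq0$, where each $f$ is a form. It is \emph{rational} if the forms can be chosen with rational coefficients. Rational points are dense in a rational polyhedron. A \emph{polytope} is a bounded polyhedron.

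A set is \emph{solid} if it is a nonempty finite union of full-dimensional rational polytopes. If a solid set is written as a finite union of polytopes, then those which are not full-dimensional can be dropped. We use the following case of linear programming duality~\cite{Sch86}.

\begin{lemma}\label{lem:sep}
Let $A$ be a nonempty rational polytope and let $f_1,\ldots,f_m$ be rational forms. If there is no point of $A$ at which all $f_i$ are positive, then some convex combination of $f_1,\ldots,f_m$ with rational weights is nonpositive on $A$.
\end{lemma}
\begin{proof}
Consider the matrix game in which the maximiser picks a vertex $p$ of $A$, the minimiser picks $i$, and the payoff is $f_i(p)$. By assumption its value is at most $0$. The minimiser has a rational optimal mixed strategy, which gives the weights.
\end{proof}

\myparagraph{Vector Addition Systems with States}
A $d$-dimensional VASS over an alphabet $\Sigma$ has a finite set of states $Q$, a finite set of transitions from $Q\times\Sigma\times\Z^d\times Q$, and finite sets of initial and of final configurations. A configuration is an element of $Q\times\N^d$. As in~\cite{CO25}, there are no $\varepsilon$-transitions. A transition $(p,c,v,q)$ reads the letter $c$ and leads from $(p,u)$ to $(q,u+v)$, provided that $u+v\geq0$.

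A \emph{path} is a sequence of transitions with matching states. Its effect $\eff(\rho)$ is the sum of their vectors, and $|\rho|$ is its length. A \emph{cycle} is a path, possibly empty, which ends in the state where it starts. A \emph{run} is a path together with a configuration from which it can be fired.

\myparagraph{Languages of VASSs}
A run is accepting if it starts in an initial configuration and ends in some $(q,u)$ such that $u\geq u'$ for a final configuration $(q,u')$. We then call its path accepting as well. The language of a VASS consists of the words read by accepting runs. A VASS is \emph{$k$-ambiguous} if each word is read by at most $k$ accepting runs. It is \emph{deterministic} if it has one initial configuration and at most one transition for each source state and letter.

The disjoint union of $k$ deterministic VASSs is $k$-ambiguous, and its dimension is the largest of their dimensions. In all the VASSs which we construct, final configurations have zero counters, so they accept by states.

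\myparagraph{Packing languages}
A \emph{packing polytope} is a bounded set $\{z\in\R^D\mid z\geq0,\ Mz\leq\mathbf 1\}$, where $M$ is a nonnegative rational matrix. It is full-dimensional. A \emph{packing set} is a nonempty finite union of packing polytopes in the same space. For $n=(n_0,\ldots,n_D)\in\N^{D+1}$ and a packing set $X\subseteq\R^D$ we put
\[
w(n)=a^{n_0}ba^{n_1}b\cdots ba^{n_D},\qquad
L(X)=\{w(n)\mid (n_1,\ldots,n_D)\in n_0\cdot X\}.
\]
Observe that $L(X\cup X')=L(X)\cup L(X')$ and $L(X\cap X')=L(X)\cap L(X')$.

\begin{lemma}\label{lem:det}
If $P$ is a packing polytope given by a matrix with $d$ rows, then $L(P)$ is effectively recognised by a deterministic $d$-dimensional VASS.
\end{lemma}
\begin{proof}
Let $m$ be a common denominator of the entries of the matrix $M$. The state counts the letters $b$. Each letter $a$ in block $0$ adds $m$ to every counter. Each letter $a$ in block $i\geq1$ subtracts the $i$th column of $mM$. The counters start at zero and never increase after block $0$. Hence $w(n)$ can be read if and only if $M(n_1,\ldots,n_D)\leq n_0\mathbf 1$.
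\end{proof}

\myparagraph{Hilbert's tenth problem}
The result behind Corollary~\ref{cor:main} is the following.

\begin{theorem}[\cite{OAI26}]\label{thm:h10}
No algorithm decides whether a given polynomial with integer coefficients, in any number of variables, has a rational zero.
\end{theorem}

\section{Tools for determining ambiguity}\label{sec:tools}
Our first tool, Theorem~\ref{thm:cover}, translates ambiguity into convex geometry. The second one, Lemma~\ref{lem:glue}, produces packing sets whose convex covers we can control.

\subsection{Convex covers}
For a sequence of cycles $\beta_0,\ldots,\beta_m$ let
\[
\cone(\beta_0,\ldots,\beta_m)=\Big\{x\in\R^{m+1}\;\Big|\; x\geq0\text{ and }\sum_{j\leq i}x_j\,\eff(\beta_j)\geq0\text{ for all } i\Big\}.
\]

\begin{lemma}\label{lem:pump}
Let an accepting path contain cycles $\beta_0,\ldots,\beta_m$ as disjoint infixes, in this order. Let $x$ be an integer vector in $\cone(\beta_0,\ldots,\beta_m)$. Inserting $x_i$ further copies of $\beta_i$ directly before $\beta_i$, for every $i$, gives an accepting path.
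\end{lemma}
\begin{proof}
Every transition of the new path is a copy of a transition of the old one. The counter values after these two transitions differ by $\sum_{j<i}x_j\eff(\beta_j)+y\,\eff(\beta_i)$ for some $i$ and some $0\leq y\leq x_i$. This vector is a convex combination of two consecutive prefix sums, so it is nonnegative.
\end{proof}

Call a sequence of cycles \emph{good} if, for every counter, the first nonzero effect on it is positive, whenever there is one. If the cone of a sequence contains a vector with all coordinates positive, then the sequence is good. Conversely, let the sequence be good and let $E$ bound the absolute values of all its effects. Then its cone contains every $x\geq0$ such that $x_i\geq E\sum_{j>i}x_j$ for all $i$. We call such vectors \emph{steep}.

The next lemma is a weak form of the decomposition lemma from~\cite[Section~3.1]{CO25}. For completeness we give a short version of its proof.

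\begin{lemma}\label{lem:decomp}
For every $k$-ambiguous VASS and every $D$ there is $K_0\in\N_+$ with the following property. In every accepting path over a word $w(n)$ with $n\in\N^{D+1}$, each block of letters $a$ is read by a path $\alpha\beta^t\gamma$, where $\beta$ is a cycle and $|\alpha|,|\beta|,|\gamma|\leq K_0$.
\end{lemma}
\begin{proof}
Suppose not, and take accepting runs $\rho_1,\rho_2,\ldots$ such that $\rho_j$ violates the property for $K_0=j$. We may assume that they share the initial configuration and the transitions over $b$. We show by induction on $i$ that, after passing to a subsequence, every block $l<i$ is read by $\alpha_l\beta_l^{t}\gamma_l$, where only $t\geq1$ depends on the run, and $\beta_0,\ldots,\beta_{i-1}$ is good. For $i=D+1$ this is a contradiction.

Consider block $i$. If its length is bounded on a subsequence, then we may assume that it is always read by the same path, and we take $\beta_i$ empty. Otherwise we may assume that the paths reading it converge to an infinite path. Let $\Omega$ be the set of counters on which some of $\beta_0,\ldots,\beta_{i-1}$ has nonzero effect. The other counters have the same values at the start of block $i$ in all the runs, and they stay nonnegative along the infinite path. By Dickson's Lemma this path contains a nonempty cycle $\beta$ which is nonnegative outside $\Omega$, and $\beta$ may be chosen to start as late as we wish. The sequence $\beta_0,\ldots,\beta_{i-1},\beta$ is good.

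Let $\alpha$ be the part of the infinite path before $\beta$. For almost all $j$, block $i$ of $\rho_j$ is read by $\alpha\beta^{t_j}\pi_j$, where $t_j\geq1$ is maximal. If the length of $\pi_j$ is bounded on a subsequence, the induction step is complete.

Otherwise we repeat the argument for the paths $\pi_j$, after adding to $\Omega$ the counters on which $\beta$ has nonzero effect. We obtain some $j$ and a factorisation $\pi_j=\pi\beta'\pi'$ such that $|\pi|\geq|\beta|$, the cycle $\beta'$ is nonempty, and $\beta_0,\ldots,\beta_{i-1},\beta,\beta'$ is good. For large $N$ the vectors
\[
\big(N^{i+1},\ldots,N^2,\ N+s|\beta'|,\ (k-s)|\beta|\big),\qquad s=0,\ldots,k,
\]
are steep. By Lemma~\ref{lem:pump} they turn $\rho_j$ into $k+1$ accepting paths over the same word. These paths differ, because $\beta$ is not a prefix of $\pi$. This contradicts $k$-ambiguity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
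Suppose that $X$ is a union of $k$ full-dimensional rational polytopes. Replace each of them by its downward closure within the nonnegative orthant. This closure is a packing polytope contained in $X$. Hence $\amb(L(X))\leq k$ by Lemma~\ref{lem:det}.

Conversely, let a $k$-ambiguous VASS recognise $L(X)$, where $X\subseteq\R^D$. Take $K_0$ from Lemma~\ref{lem:decomp} and put $K=K_0!$. A \emph{scheme} $S$ consists of transitions $\delta_1,\ldots,\delta_D$ over $b$ and of paths $\alpha_i,\beta_i,\gamma_i$ over $a^K$, for $i=0,\ldots,D$, where each $\beta_i$ is a cycle. For $t\in\N_+^{D+1}$ let
\[
S(t)=\alpha_0\beta_0^{t_0}\gamma_0\,\delta_1\,\alpha_1\beta_1^{t_1}\gamma_1\cdots\delta_D\,\alpha_D\beta_D^{t_D}\gamma_D ,
\]
and let $\cone(S)=\cone(\beta_0,\ldots,\beta_D)$. There are finitely many schemes, and for a fixed $t$ different schemes give different sequences $S(t)$. Every accepting path over $w(K(t+2\cdot\mathbf 1))$ equals $S(t)$ for some $S$. Indeed, remove the first and the last $K$ transitions of a block. By Lemma~\ref{lem:decomp} the rest is an infix of a power of a cycle whose length divides $K$.

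Say that $S$ \emph{serves} $x\in\N_+^{D+1}$ if $S(Nx-2\cdot\mathbf 1)$ is accepting for infinitely many $N$. In that case $x\in\cone(S)$, because the counters after block $i$ differ from $N\sum_{j\leq i}x_j\eff(\beta_j)$ by a bounded amount. Call $S$ \emph{useful} if it serves some vector. The cycles of a useful scheme form a good sequence.

There are at most $k$ useful schemes. To see this, fix for each of them a vector $t^S$ such that $S(t^S)$ is accepting, and let $t=(N^{D+1},N^D,\ldots,N)$. For large $N$ all the vectors $t-t^S$ are steep. By Lemma~\ref{lem:pump} all the paths $S(t)$ are accepting, and they read the same word.

For a useful $S$ consider the rational polyhedron $A_S=\{z\mid(1,z)\in\cone(S)\}$. It remains to show that the union of these polyhedra is $X$.

Let $z\in A_S$ be rational, and let $x$ be a positive multiple of $(1,z)$ with integer coordinates. By Lemma~\ref{lem:pump} the path $S(t^S+Nx)$ is accepting for all $N$. Dividing its block lengths by the length of block $0$ gives points of $X$ which converge to $z$. As $X$ is closed, we get $z\in X$, and thus $A_S\subseteq X$.

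Now let $z\in X$ be rational with all coordinates positive, and define $x$ in the same way. All the words $w(NKx)$ belong to $L(X)$, so some scheme $S$ serves $x$. Then $z\in A_S$. Such points $z$ are dense in $X$ and the union of the sets $A_S$ is closed, so it contains $X$.
\end{proof}

\subsection{Test systems}
Here is how a convex cover can store a number. Remove from a polytope a notch, that is, the set where two given forms are both positive. By Lemma~\ref{lem:sep}, a rational convex piece which avoids the notch lies behind a hyperplane through the edge of the notch. The slope of this hyperplane is a rational number, which the piece is free to choose. We use one notch for each unknown, so every piece chooses a valuation of all the unknowns. The definition below describes the constraints which we can impose on these valuations.

A \emph{test system} consists of numbers $R,C\in\N_+$, a finite set $H$ of unknowns and a finite set of tests. A test $T$ has
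\begin{itemize}
\item a domain $Y_T$, which is a nonempty rational polytope,
\item a nonempty set $H_T\subseteq H$, and
\item for each $h\in H_T$ a polynomial $g_{T,h}(y,\theta)$ with rational coefficients, which is affine in $y\in Y_T$ for fixed $\theta$, and affine in $\theta\in\R$ for fixed $y$.
\end{itemize}
We require that $|g_{T,h}|\leq C$ on $Y_T\times[-R,R]$, and that \emph{two different tests share at most one unknown}.

A \emph{valuation} is a vector $\lambda\in[-R,R]^H$. It \emph{passes} $T$ at $y\in Y_T$ if $g_{T,h}(y,\lambda_h)\leq0$ for all $h\in H_T$. A set $\Lambda$ of valuations is \emph{complete} if every test is passed at every point of its domain by some member of $\Lambda$. It is \emph{robust} if it satisfies two conditions.
\begin{description}
\item[(R1)] For every $h\in H$ there are $\lambda,\lambda'\in\Lambda$ with $\lambda_h=-R$ and $\lambda'_h=R$.
\item[(R2)] For every test $T$, all $y\in Y_T$, $h\in H_T$ and $0\leq\eta\leq1/C$, there is $\lambda\in\Lambda$ such that $g_{T,h}(y,\lambda_h)\leq-\eta$ and $g_{T,h'}(y,\lambda_{h'})\leq C\eta$ for all $h'\in H_T\setminus\{h\}$.
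\end{description}
Taking $\eta=0$ shows that robust sets are complete.

We now turn a test system into a set $X$. The space has one coordinate $z_{T,p}$ for each test $T$ and each vertex $p$ of $Y_T$. Put $\varepsilon=1/(6C^3)$ and
\begin{align*}
\ell_h(z,\theta)&=\sum_{T:\,h\in H_T}\ \sum_{p}z_{T,p}\,\big(1+\varepsilon\,g_{T,h}(p,\theta)\big),\\
P(\lambda)&=\Big\{z\geq0\;\Big|\;\sum_{T,p}z_{T,p}\leq1\text{ and }\ell_h(z,\lambda_h)\leq1\text{ for all }h\in H\Big\}.
\end{align*}
For rational $\lambda$ the set $P(\lambda)$ is a packing polytope. Let $X$ be the union of $P(\lambda)$ over all valuations $\lambda$.

\begin{lemma}\label{lem:glue}
For every test system the following holds.
\begin{enumerate}
\item If $\Lambda$ is robust, then $X=\bigcup_{\lambda\in\Lambda}P(\lambda)$.
\item If some complete set exists and $X$ is a union of $k$ rational polytopes, then there is a complete set of at most $k$ rational valuations.
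\end{enumerate}
\end{lemma}
\begin{proof}
Since $\ell_h$ is affine in $\theta$, for all $z\in X$ and $h\in H$ we have
\begin{equation}\label{eq:ends}
\ell_h(z,-R)\leq1\quad\text{or}\quad\ell_h(z,R)\leq1.
\end{equation}

\myparagraph{Point 1}
Fix $z\in X$. Let $m_T=\sum_pz_{T,p}$ be the \emph{mass} of $T$, and choose $y_T\in Y_T$ with $m_Ty_T=\sum_pz_{T,p}\,p$. Then $\sum_Tm_T\leq1$ and
\[
\ell_h(z,\theta)=\sum_{T:\,h\in H_T}m_T\big(1+\varepsilon\,g_{T,h}(y_T,\theta)\big).
\]
Call $h$ \emph{critical} if $\ell_h(z,\theta)>1$ for some $\theta\in[-R,R]$. If at most one unknown is critical, then~\eqref{eq:ends} and (R1) give $\lambda\in\Lambda$ with $z\in P(\lambda)$.

Suppose that two unknowns are critical. For each of them, the tests containing it have total mass greater than $1/(1+\varepsilon C)\geq1-\varepsilon C$. So the tests containing both have total mass greater than $1-2\varepsilon C$. There is only one such test, say $T$. The number $\nu=1-m_T$ thus satisfies $\nu<2\varepsilon C\leq1/3$.

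No unknown $h\notin H_T$ is critical, as $\ell_h(z,\theta)\leq\nu(1+\varepsilon C)<1$. For $h\in H_T$ let $\nu_h$ be the total mass of the tests other than $T$ which contain $h$. Then
\begin{equation}\label{eq:slack}
\ell_h(z,\theta)-1\leq\varepsilon\,m_T\,g_{T,h}(y_T,\theta)+(\nu_h-\nu)+\varepsilon C\nu .
\end{equation}
Every other test contains at most one unknown from $H_T$, so $\sum_{h\in H_T}\nu_h\leq\nu$. Choose $h_0\in H_T$ with the largest $\nu_h$. All the remaining $h\in H_T$ satisfy $\nu_h\leq\nu/2$.

Let $\eta=2C\nu$, so that $\eta\leq4\varepsilon C^2\leq1/C$. Apply (R2) to $T$, $y_T$, $h_0$ and $\eta$, and let $\lambda$ be the resulting valuation. For $h=h_0$ and $\theta=\lambda_h$, the right-hand side of~\eqref{eq:slack} is at most $-\varepsilon\eta/2+\varepsilon C\nu=0$. For the other $h\in H_T$ it is at most
\[
\varepsilon C\eta-\nu/2+\varepsilon C\nu\leq\nu\,(3\varepsilon C^2-1/2)\leq0 .
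\]
Hence $z\in P(\lambda)$.

\myparagraph{Point 2}
Let $A\subseteq X$ be a nonempty rational polytope and let $h\in H$. By~\eqref{eq:ends} we can apply Lemma~\ref{lem:sep} to the forms $\ell_h(\cdot,-R)-1$ and $\ell_h(\cdot,R)-1$. The resulting combination is $\ell_h(\cdot,\lambda_h)-1$ for some rational $\lambda_h\in[-R,R]$. Doing so for every $h$ gives a rational valuation $\lambda$ with $A\subseteq P(\lambda)$. So $X=\bigcup_{\lambda\in\Lambda}P(\lambda)$ for a set $\Lambda$ of at most $k$ rational valuations.

Take a test $T$ and $y\in Y_T$. Write $y$ as a convex combination $\sum_pz_{T,p}\,p$ of vertices, and set all other coordinates of $z$ to zero. Then $z\in P(\lambda)$ if and only if $\lambda$ passes $T$ at $y$. Some valuation does so, hence $z\in X$, and therefore some member of $\Lambda$ does so.
\end{proof}

\section{Closure under intersection}\label{sec:properties}
The product of a $k_1$-ambiguous and a $k_2$-ambiguous VASS is $k_1k_2$-ambiguous. It was conjectured in~\cite{CO25} that this bound cannot be improved. Theorem~\ref{thm:cover} gives a short proof.

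\begin{proposition}
For all $k_1,k_2\in\N_+$ there are languages $L_1,L_2$ such that $\amb(L_1)\leq k_1$, $\amb(L_2)\leq k_2$ and $\amb(L_1\cap L_2)=k_1k_2$.
\end{proposition}
\begin{proof}
Let $X_k$ consist of the points of $[0,1]^k$ with at most one coordinate greater than $1/3$. It is a union of $k$ boxes, each of which is a packing polytope. Put $L_1=L(X_{k_1}\times[0,1]^{k_2})$ and $L_2=L([0,1]^{k_1}\times X_{k_2})$. Then $L_1\cap L_2=L(X_{k_1}\times X_{k_2})$. The set $X_{k_1}\times X_{k_2}$ is a union of $k_1k_2$ boxes. It contains the $k_1k_2$ points $(e_i,e_j)$, where $e_i,e_j$ are unit vectors, but not the midpoint of any two of them. Hence $\cov(X_{k_1}\times X_{k_2})=k_1k_2$, and Theorem~\ref{thm:cover} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Fix $k\geq4$ and $\Phi$. We call the numbers $0,\ldots,k-1$ \emph{colours}; they will name the $k$ pieces of a cover.

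We start with an overview. First we replace $\Phi$ by simple equations with bounded solutions (Claim~\ref{clm:equations}), and then by inequalities (Claim~\ref{clm:inequalities}). Each unknown of the inequalities is owned by one colour. The valuation of that colour stores the value of the unknown, and the other valuations set it to $-R$ or $R$. Every inequality becomes a test, which the owners of its unknowns pass together exactly when it holds. A rational zero of $\Phi$ then gives a robust set of $k$ valuations (Claim~\ref{clm:yes}), while $k+1$ valuations always suffice (Claim~\ref{clm:always}). Conversely, a complete set of $k$ rational valuations yields a rational zero (Claim~\ref{clm:no}).

\myparagraph{Equations}
The use of a Pell equation to bound the unknowns is in the spirit of R.~M.~Robinson's reduction of $\HQ$ to homogeneous equations, see~\cite[Chapter~7]{Mat93}. Below, $\circ$ stands for either addition or multiplication.

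\begin{claim}\label{clm:equations}
One can compute $B\in\N_+$ and a finite system of equations of the form $x=y\circ z$, where the unknowns $x,y,z$ need not be distinct, such that:
\begin{description}
\item[(E1)] if $\Phi$ has a rational zero, then the system has a rational solution with values in $[1,B]$;
\item[(E2)] if the system has a solution in positive rationals, then $\Phi$ has a rational zero.
\end{description}
\end{claim}
\begin{proof}
Let $\Psi(x_0,\ldots,x_n)$ be the homogenisation of $\Phi$, and consider the equations
\[
\Psi(x_0,\ldots,x_n)=0,\qquad x_0^2+2x_{n+1}^2=1 .
\]
In a rational solution $x_0\neq0$, since $\sqrt2$ is irrational. So $(x_1/x_0,\ldots,x_n/x_0)$ is a zero of $\Phi$. Conversely, let $r$ be a rational zero of $\Phi$. The equation $p^2-2q^2=1$ has a solution in $\N_+$ with $p\geq\max_i|r_i|$. Then $(1,r_1,\ldots,r_n,q)/p$ solves both equations and lies in $[-1,1]^{n+2}$.

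Substitute $x_i=y_i-2$. Each of the two equations can be rewritten as an equality between two nonzero polynomials in the $y_i$ with coefficients in $\N$. Introduce an unknown $e$ with the equation $e=e\cdot e$. Compute the four polynomials from $e$ and the $y_i$ by additions and multiplications, using a fresh unknown for each step. Express the equality of two results $o,o'$ as $o=o'\cdot e$.

In a positive solution $e=1$, which gives (E2). If $e=1$ and all $y_i\in[1,3]$, then every unknown lies between $1$ and the value it takes when all $y_i$ equal $3$. The largest of these values is a bound $B$ for (E1).
\end{proof}

\myparagraph{Inequalities}
We use \emph{unary} inequalities $u\geq1/2$ and $u\leq B+1$, \emph{binary} inequalities $u\geq v$, and \emph{ternary} inequalities $u\geq v\circ w$ and $u\leq v\circ w$. The unknowns within one inequality are distinct. The \emph{sign} of an unknown in an inequality is $+1$ if it stands on the larger side, and $-1$ otherwise.

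\begin{claim}\label{clm:inequalities}
One can compute a system of inequalities satisfying (E1) and (E2), a colour $\own(u)$ for each unknown $u$, and a number $\sigma_u(c)\in\{-1,+1\}$ for each colour $c\neq\own(u)$, such that:
\begin{enumerate}
\item every unknown occurs in both kinds of unary inequality, and in at most one ternary inequality;
\item two different inequalities share at most one unknown;
\item every $\sigma_u$ takes both values;
\item if $u\neq v$ occur in one inequality, then $\own(u)\neq\own(v)$, and $\sigma_u(\own(v))$ is the sign of $u$ in that inequality.
\end{enumerate}
\end{claim}
\begin{proof}
Replace each equation from Claim~\ref{clm:equations} by two opposite inequalities. Give each original unknown $x$ the owner $0$, and put $\sigma_x(1)=-1$ and $\sigma_x(2)=+1$.

In each of these inequalities, number the three occurrences of unknowns by $c=1,2,3$. Suppose that occurrence $c$ is an occurrence of $x$. Introduce four fresh unknowns $x^1,\ldots,x^4$ and replace the occurrence by $x^4$.
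\begin{itemize}
\item If it is on the smaller side, add $x\leq x^1\leq x^2\leq x^3\leq x^4$ and put $p=1$.
\item If it is on the larger side, add $x\geq x^1\geq x^2\geq x^3\geq x^4$ and put $p=2$.
\end{itemize}
Choose $q\in\{1,2,3\}\setminus\{p,c\}$, and let the owners of $x,x^1,x^2,x^3,x^4$ be $0,p,q,0,c$. Finally, add both unary inequalities for every unknown.

Points 1 and 2 are clear. A solution of the equations in $[1,B]$ extends to the new system by giving each $x^i$ the value of $x$. A positive solution of the new system satisfies the equations, since both operations are monotone on positive numbers. So (E1) and (E2) hold.

Point 4 prescribes some values of each $\sigma_u$. We check that they are consistent and include both signs. For an original unknown they agree with our definition. Each of $x^1,x^2,x^3$ has opposite signs in its two binary inequalities, and its two neighbours have different owners. The unknown $x^4$ has one sign in its binary inequality, where the other owner is $0$. It has the opposite sign in its ternary inequality, where the other owners are nonzero. We set all the remaining values to $+1$.
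\end{proof}

\myparagraph{Tests}
Put $J=[1/4,B+2]$ and $R=4(B+3)$. Each inequality becomes a test, according to the following table.
\begin{center}
\begin{tabular}{lllll}
\toprule
inequality & domain & $g_{T,u}$ & $g_{T,v}$ & $g_{T,w}$\\
\midrule
$u\geq1/2$ & a point & $1/2-\theta$ & & \\
$u\leq B+1$ & a point & $\theta-B-1$ & & \\
$u\geq v$ & $s\in J$ & $s-\theta$ & $\theta-s$ & \\
$u\geq v\circ w$ & $(s,t)\in J^2$ & $t-\theta$ & $\theta-s$ & $(s\circ\theta)-t$\\
$u\leq v\circ w$ & $(s,t)\in J^2$ & $\theta-t$ & $s-\theta$ & $t-(s\circ\theta)$\\
\bottomrule
\end{tabular}
\end{center}
By the choice of $R$, if an unknown $u$ has sign $\sigma$ in the inequality of $T$, then
\begin{equation}\label{eq:favourable}
g_{T,u}(y,\sigma R)\leq-1\qquad\text{for all }y\in Y_T.
\end{equation}
Let these tests be $T_0,\ldots,T_{m-1}$. The \emph{palette} of $T_i$ is the set of owners of the unknowns in its inequality.

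We also have to prevent the other colours from passing $T_i$. To this end we add tests $A_0,\ldots,A_{km-1}$, called \emph{anchors}. The domain of $A_j$ is a point and its palette is $\{j\bmod k\}$. The following ordered pairs of tests are \emph{conflicts}:
\begin{itemize}
\item $(A_j,A_{j'})$, whenever $j<j'<j+k$;
\item $(A_{ki+c},T_i)$, whenever the colour $c$ is not in the palette of $T_i$.
\end{itemize}
The two tests of a conflict have disjoint nonempty palettes. For each conflict $(T,T')$ we introduce a fresh unknown $h$, which belongs to these two tests only, with
\[
g_{T,h}(y,\theta)=1-\theta,\qquad g_{T',h}(y,\theta)=1+\theta .
\]
Thus no valuation passes both tests of a conflict, at any points.

Two tests still share at most one unknown. Let $\tau$ be the number of tests, and let $C\geq\max(2,B,\tau)$ be an integer which bounds every $|g_{T,h}|$ on $Y_T\times[-R,R]$. This completes the test system.

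Let $\xi$ assign a value in $[1,B]$ to each unknown of the inequalities. For each colour $c$ we define a valuation $\lambda^c(\xi)$.
\begin{itemize}
\item On an unknown $u$ of the inequalities it equals $\xi(u)$ if $c=\own(u)$, and $\sigma_u(c)R$ otherwise.
\item On the unknown of a conflict $(T,T')$ it equals $R$ if $c$ is in the palette of $T$, and $-R$ otherwise.
\end{itemize}
Let $\Lambda(\xi)$ be the set of these $k$ valuations.

\begin{claim}\label{clm:yes}
The set $\Lambda(\xi)$ satisfies (R1). It satisfies (R2) for every anchor, and for every test whose inequality holds under $\xi$. In particular, it is robust if $\xi$ is a solution.
\end{claim}
\begin{proof}
Condition (R1) follows from Point 3 of Claim~\ref{clm:inequalities} and from the palettes in a conflict being disjoint and nonempty. If $c$ is in the palette of $T$, then under $\lambda^c(\xi)$ all the functions of $T$ which come from conflicts equal $1-R\leq-1$. This gives (R2) for anchors.

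Let $T$ be a test whose inequality holds under $\xi$, and fix $y\in Y_T$. For each unknown $u$ of the inequality put $r_u=g_{T,u}(y,\xi(u))$. By Point 4 of Claim~\ref{clm:inequalities} and by~\eqref{eq:favourable}, under the valuation of the owner of $u$ the function $g_{T,u}$ equals $r_u$, and all the other functions of $T$ are at most $-1$.

There are weights $\omega_u\in[1,B]$ such that $\sum_u\omega_ur_u\leq0$. Indeed, for a unary inequality even $r_u\leq-1/2$. For the other inequalities we have
\begin{align*}
u\geq v:&\quad r_u+r_v=\xi(v)-\xi(u),\\
u\geq v+w:&\quad r_u+r_v+r_w=\xi(v)+\xi(w)-\xi(u),\\
u\geq v\cdot w:&\quad r_u+\xi(w)\,r_v+r_w=\xi(v)\xi(w)-\xi(u),
\end{align*}
and for $u\leq v\circ w$ the right-hand sides change sign.

Take $h\in H_T$ and $0\leq\eta\leq1/C\leq1/2$. If $h$ comes from a conflict, we use the owner of any $u$ with $r_u\leq0$. If $h=u$ and $r_u\leq-\eta$, we use the owner of $u$. Finally, let $h=u$ and $r_u>-\eta$. Then the inequality is not unary and $\sum_{v\neq u}\omega_vr_v\leq B\eta$. So $r_v\leq B\eta\leq C\eta$ for some $v\neq u$, and we use the owner of $v$.
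\end{proof}

\begin{claim}\label{clm:always}
One can compute a robust set $\Lambda_0$ of at most $k+1$ rational valuations.
\end{claim}
\begin{proof}
Let $\xi$ be constantly $1$. It satisfies all unary and binary inequalities. So by Claim~\ref{clm:yes} the set $\Lambda(\xi)$ can violate only (R2), and only for the tests of ternary inequalities. We add one valuation. It equals $\sigma R$ on every unknown which occurs with sign $\sigma$ in a ternary inequality, and $-R$ on all the other unknowns. It is well defined by Point 1 of Claim~\ref{clm:inequalities}. Under this valuation all the functions of these tests are at most $-1$. This follows from~\eqref{eq:favourable} and from the fact that these tests stand second in their conflicts.
\end{proof}

\begin{claim}\label{clm:no}
If there is a complete set $\Lambda$ of at most $k$ rational valuations, then $\Phi$ has a rational zero.
\end{claim}
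\begin{proof}
For each anchor $A_j$ choose $\lambda^j\in\Lambda$ which passes it. Because of the conflicts, any $k$ consecutive ones are distinct. Hence $\Lambda=\{\lambda^0,\ldots,\lambda^{k-1}\}$ and $\lambda^{j}=\lambda^{j\bmod k}$. The conflicts $(A_{ki+c},T_i)$ now imply that $\lambda^c$ can pass $T_i$ only if $c$ is in the palette of $T_i$.

Put $\xi(u)=\lambda^{\own(u)}_u$. By completeness, for every $T=T_i$ and every $y\in Y_T$,
\begin{equation}\label{eq:some}
g_{T,u}(y,\xi(u))\leq0\quad\text{for some unknown $u$ of the inequality of $T$.}
\end{equation}
For unary inequalities this says that all values of $\xi$ lie in $[1/2,B+1]$, and so in the interior of $J$. If any other inequality failed, we could contradict~\eqref{eq:some} as follows.
\begin{itemize}
\item If $u\geq v$ fails, take $s$ strictly between $\xi(u)$ and $\xi(v)$.
\item If $u\geq v\circ w$ fails, take $s$ slightly below $\xi(v)$ and $t$ slightly above $\xi(u)$, so that $s\circ\xi(w)>t$.
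\item If $u\leq v\circ w$ fails, take $s$ slightly above $\xi(v)$ and $t$ slightly below $\xi(u)$, so that $s\circ\xi(w)<t$.
\end{itemize}
Therefore $\xi$ is a positive rational solution, and (E2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the set given by our test system. By Claim~\ref{clm:always} and Lemma~\ref{lem:glue} it is the union of the packing polytopes $P(\lambda)$ for $\lambda\in\Lambda_0$. So $X$ is a packing set, and Lemma~\ref{lem:det} yields $k+1$ deterministic VASSs for $L=L(X)$.

If $\Phi$ has a rational zero, then (E1) and Claim~\ref{clm:yes} give a robust set of $k$ rational valuations. By the same two lemmas, $L$ is a union of $k$ deterministic VASS languages. If $L$ is recognised by a $k$-ambiguous VASS, then $\cov(X)\leq k$ by Theorem~\ref{thm:cover}. Then $\Phi$ has a rational zero, by Lemma~\ref{lem:glue} and Claim~\ref{clm:no}.

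It remains to bound the dimension. For $\lambda\in\Lambda_0$ and a test $T$, define the packing polytope $P_T(\lambda)$ by
\[
\sum_{T',p}z_{T',p}\leq1,\qquad\sum_{T'\neq T,\ p}z_{T',p}\leq1-1/\tau,\qquad\ell_h(z,\lambda_h)\leq1\ \text{ for }h\in H_T .
\]
On this polytope, $\ell_h(z,\lambda_h)\leq(1-1/\tau)(1+\varepsilon C)\leq1$ for every $h\notin H_T$. Hence $P_T(\lambda)\subseteq P(\lambda)$. Conversely, each $z\in P(\lambda)$ lies in $P_T(\lambda)$ for a test $T$ of the largest mass. So $X$ is the union of the polytopes $P_T(\lambda)$. Each $T_i$ has $k$ unknowns and each anchor has at most $2k-1$. Therefore Lemma~\ref{lem:det} needs at most $2k+1$ counters for $P_T(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Points 1 and 2 follow from Theorems~\ref{thm:main} and~\ref{thm:h10}. One can decide whether a given VASS is itself $k$-ambiguous, and whether two boundedly-ambiguous VASSs are equivalent~\cite{CH25}. So a bound as in Point 3 would let us try all candidates, contrary to Point 1.
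\end{proof}

\section{Deciding $3$-ambiguity of packing languages}\label{sec:three}
In this section we prove Theorem~\ref{thm:three}. By Theorem~\ref{thm:cover} it is a statement about $\cov(X)$. We allow any solid set $X\subseteq\R^D$, given as a union of full-dimensional rational polytopes $P_1,\ldots,P_m$.

\myparagraph{Four or more pieces}
Section~\ref{sec:main} reduces $\HQ$ to our problem. For the converse, consider all tuples $(f_1,\ldots,f_m)$ in which $f_i\leq0$ is one of the inequalities defining $P_i$. A point lies outside $X$ if and only if all the forms of some tuple are positive at it. Choose a convex combination of each tuple and require it to be nonpositive. This defines a polytope inside $X$. By Lemma~\ref{lem:sep}, every rational polytope inside $X$ is contained in one obtained in this way with rational weights.

So $\cov(X)\leq k$ if and only if there are rational weights for which $k$ such polytopes cover $X$. By quantifier elimination~\cite{Tar51} this asks for a rational solution of a computable Boolean combination of polynomial inequalities. A rational number is nonnegative if and only if it is a sum of four rational squares, and nonzero if and only if it has an inverse. Products and sums of squares express disjunctions and conjunctions of equations. We thus obtain an instance of $\HQ$.

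\myparagraph{At most three pieces}
Adding a cube disjoint from $X$ increases $\cov(X)$ by one, so it suffices to treat $k=3$. The idea is that two of the three pieces are needed to form the sides of a notch. As a result, no constraint involves more than two unknown slopes.

Let $G$ consist of forms defining the facets of $P_1,\ldots,P_m$, together with their negatives. We call their zero sets \emph{walls}. The boundary $\partial X$ is contained in the union of the walls. Near a point of $\partial X$ which lies on only one wall, $X$ coincides with $\{g\leq0\}$ for some $g\in G$.

A \emph{template} consists of sets $G_1,G_2,G_3\subseteq G$ and sets $W_1\subseteq G_2\times G_3$, $W_2\subseteq G_1\times G_3$ and $W_3\subseteq G_1\times G_2$. Let $W$ be the disjoint union of $W_1,W_2,W_3$. For $\mu\in\R^W$ and $c\in\{1,2,3\}$ we define the polyhedron $B_c(\mu)$ by
\[
g\leq0\ \text{ for }g\in G_c,\qquad\mu_e\,g+(1-\mu_e)\,g'\leq0\ \text{ for }e=(g,g')\in W_c .
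\]
Call a rational polynomial in $\mu$ \emph{simple} if it involves at most two coordinates and has degree at most one in each of them. The algorithm rests on three claims.

\begin{claim}\label{clm:binary}
For each template one can compute a finite set $\Pi$ of simple polynomials, whose signs at $\mu$ determine whether $\mu\in[0,1]^W$ and, if so, whether $X\subseteq B_1(\mu)\cup B_2(\mu)\cup B_3(\mu)$.
\end{claim}
\begin{proof}
Put all $\mu_e$ and $\mu_e-1$ into $\Pi$, and let $\mu\in[0,1]^W$. A point $z$ is uncovered if and only if there are forms $f_1,f_2,f_3$, with $f_c$ from the definition of $B_c(\mu)$, which are all positive at $z$. Suppose that $f_1=\mu_eg+(1-\mu_e)g'$. Then $g(z)>0$ or $g'(z)>0$, so we can replace $f_2$ by $g$ or $f_3$ by $g'$. Hence it is enough to consider triples in which at most two forms depend on $\mu$.

For each such triple and each $i$ we ask whether the linear system $z\in P_i$, $f_1(z)>0$, $f_2(z)>0$, $f_3(z)>0$ is solvable. By Motzkin's transposition theorem~\cite{Sch86} and Cramer's rule, the answer depends only on the signs of the minors of its augmented matrix. At most two coordinates of $\mu$ occur in this matrix, each affinely and in a single row. So the minors are simple, and we put them into $\Pi$.
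\end{proof}

The second claim says that templates describe enough covers. Its proof follows the classical idea, due to Tietze and Nakajima, that a failure of convexity is visible locally.

\begin{claim}\label{clm:inside}
Let $X=A_1\cup A_2\cup A_3$ for full-dimensional rational polytopes $A_c$. There are a template and a rational $\mu^0\in[0,1]^W$ such that $A_c\subseteq B_c(\mu^0)$, and $B_c(\mu)\subseteq X$ for all $\mu\in[0,1]^W$ close enough to $\mu^0$.
\end{claim}
\begin{proof}
Let $G_c$ consist of all $g\in G$ which are nonpositive on $A_c$. Let $W_c$ consist of all admissible pairs $(g,g')$ for which the wedge $\{g>0,\,g'>0\}$ is nonempty and disjoint from $A_c$. Lemma~\ref{lem:sep} gives a rational $\mu^0\in[0,1]^W$ with $A_c\subseteq B_c(\mu^0)$. By symmetry we consider only $c=1$.

Choose a full-dimensional polytope $A$ in the interior of $A_1$ on which every $g\in G\setminus G_1$ takes a positive value. The forms defining $B_1(\mu^0)$ are nonconstant, so they are negative on $A$. Let $\mu\in[0,1]^W$ be so close to $\mu^0$ that this remains true, and let $U$ be the interior of $B_1(\mu)$. Then $A\subseteq U$, and all forms in $G_1$ are negative on $U$. It is enough to show that $U\subseteq X$. Suppose otherwise.

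We first find a notch of $X$ inside $U$. Choose $q\in A$ and a point of $U\setminus X$ generically, so that the line through them is parallel to no wall and avoids all intersections of two different walls. Let $p$ be the first point of $\partial X$ on the segment between them, starting from $q$. Near $p$ the set $X$ is $\{g\leq0\}$ for some $g\in G$. As $p\in U$, we have $g\notin G_1$, so $g(q')>0$ for some $q'\in A$. The segments $[q,p)$ and $[q,q']$ lie in the interior of $X$. Hence $q'$ is not on the line $qp$, and $q,p,q'$ span a triangle $\Delta\subseteq U$.

The points of $(p,q']$ close to $p$ are outside $X$. So the convex hull of the closure of $\Delta\setminus X$ is a two-dimensional polygon, and it has a vertex $r\notin[p,q']$. This vertex is not interior to $X$, so it lies in the relative interior of $\Delta$. In the plane of $\Delta$, take a maximal open sector with apex $r$ which is disjoint from $X$ near $r$. Its angle is smaller than $\pi$, since $r$ is a vertex of the polygon. Its sides lie on two walls $\{f=0\}$ and $\{f'=0\}$, where we choose $f,f'\in G$ positive on the sector.

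The plane of $\Delta$ meets the intersection of two different walls in at most one point, since a common line would meet the line $qp$ or be parallel to it. So a point $x\neq r$ on the first side, close to $r$, belongs to $\partial X$ and lies on only one wall. Near $x$ the set $X$ is $\{f\leq0\}$, and $f'$ is positive. Some $A_c$ contains a $(D-1)$-dimensional part of this wall near $x$. Then $f\in G_c$ and $f'\notin G_c$. In the same way $f'\in G_{c'}$ for some $c'$, and necessarily $c'\neq c$. Both forms vanish at $r\in U$, so $\{c,c'\}=\{2,3\}$.

The wedge $V=\{f>0,\,f'>0\}$ is therefore disjoint from $A_2$ and $A_3$. It contains a point $z\in U\setminus X$, which we take in the sector close to $r$. If $V$ is disjoint from $A_1$, then the two forms make up a pair in $W_1$. Then $V$ is disjoint from $B_1(\mu)$, which contradicts $z\in U$.

Otherwise $V$ meets the interior of $A_1$. A segment from a generic point of this intersection to $z$ leaves $A_1$ through the relative interior of a facet. It does so inside $V$, where $X$ coincides with $A_1$. So the facet has a $(D-1)$-dimensional part in $\partial X$, and it lies on a wall. The corresponding form belongs to $G_1$ and is positive at $z$. This again contradicts $z\in U$.
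\end{proof}

A \emph{chart} is a tuple $\varphi$ of rational functions over $\Q$ in some number $j\geq0$ of variables. We view it as a continuous map from an open subset of $\R^j$ to $\R^W$.

\begin{claim}\label{clm:charts}
Given finitely many simple polynomials, one can compute finitely many charts such that all their values are common zeros of the polynomials, and every rational common zero is a value of one of them.
\end{claim}
\begin{proof}
Consider an equation $\alpha xy+\beta x+\gamma y+\delta=0$. If $\alpha\delta=\beta\gamma$, its left-hand side is a product of an affine function of $x$ and an affine function of $y$. Then the equation is trivial, unsatisfiable, or a disjunction of conditions which fix one coordinate to a rational value. We branch over these disjunctions. If $\alpha\delta\neq\beta\gamma$, the equation says that $y$ is the image of $x$ under an invertible M\"obius map over $\Q$.

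Equations of the second kind form a graph on the coordinates. In each connected component choose a spanning tree, and express all coordinates as M\"obius functions of its root. The remaining conditions on the component become equations in the root alone. If all of them are identities, the root becomes a variable of the chart. Otherwise they have finitely many rational solutions. We compute those for which all the coordinates are defined, and branch over them.
\end{proof}

The algorithm goes through all templates, all subsets of the set $\Pi$ from Claim~\ref{clm:binary}, and all charts $\varphi$ given by Claim~\ref{clm:charts} for the subset. It accepts if, for one of them, the set
\[
\{t\mid\varphi(t)\text{ is defined and }X=B_1(\varphi(t))\cup B_2(\varphi(t))\cup B_3(\varphi(t))\}
\]
has nonempty interior in $\R^j$. This is a first-order property of the reals, so it is decidable~\cite{Tar51}.

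If the algorithm accepts, the set contains a rational $t$, and so $\cov(X)\leq3$. Conversely, let $\cov(X)\leq3$. Repeating a piece if necessary, we get a template and $\mu^0$ from Claim~\ref{clm:inside}. Consider the polynomials of $\Pi$ which vanish at $\mu^0$, and one of their charts with $\varphi(t^0)=\mu^0$. For $t$ close to $t^0$, all the polynomials of $\Pi$ have the same signs at $\varphi(t)$ as at $\mu^0$. The polyhedra $B_c(\varphi(t))$ then cover $X$ by Claim~\ref{clm:binary}, and they lie inside $X$ by Claim~\ref{clm:inside}. Hence the algorithm accepts, and Theorem~\ref{thm:three} is proved.

\section{Future research}\label{sec:future}
\myparagraph{Small ambiguity}
Our algorithm for $k\leq3$ handles only packing languages. We do not settle these cases for arbitrary boundedly-ambiguous VASSs. There one also has to control the finite-state information which the less ambiguous VASS may use, and this information plays no role in Theorem~\ref{thm:cover}.

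\myparagraph{Small dimension}
We made no attempt to optimise the dimension $9$ in Corollary~\ref{cor:main}. Moreover, our reduction bounds either the dimension or the ambiguity of the input, but not both. It would be interesting to know whether the least ambiguity is computable for boundedly-ambiguous $1$-dimensional VASSs.

\myparagraph{Approximation}
Theorem~\ref{thm:main} separates ambiguity $k$ from ambiguity $k+1$. It does not exclude an algorithm which finds an equivalent VASS whose ambiguity is within a constant factor of the optimum, or polynomial in it.

\end{document}
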